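\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Interacting fermions in a random potential : \\
exponential decay of the renormalized hopping at every disorder strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monthus and Garel [Phys. Rev. B 81, 134202 (2010)] located the many-body localization transition of the Oganesyan-Huse chain through the renormalized hopping $V_L$ between the two alternating configurations, taken at the band center. From small chains they concluded that $V_L$ decays exponentially with the size $L$ only above a disorder strength $W_c\simeq5.6$, and stays finite below it. For the same Hamiltonian, configurations and energy, we prove that the decay is at least exponential for every $W>0$, both for the typical value and almost surely. No assumption on level statistics is made. The localization length in configuration space satisfies $\xi_{loc}<10$ for $W\le6$, and $\xi_{loc}\le1.4\,(7+W)$ for all $W$. It therefore never diverges, and the reported critical laws cannot hold asymptotically. The cause is an extensive mismatch between the band center and the energy of the two configurations. Our bound covers all energies and sizes, and extends to lattices of any dimension and to any two macroscopically different configurations.
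\end{abstract}

\maketitle

\section{Introduction}

An interacting disordered system can be viewed as a single particle hopping on the graph of many-body configurations. This picture underlies the prediction of many-body localization \cite{agkl,gmp,baa}, and it suggests detecting localization by the decay of an amplitude along the graph. Monthus and Garel \cite{mg} did so for the fermion chain of Oganesyan and Huse \cite{oh}. They decimated all configurations except the two alternating ones, and computed the remaining hopping $V_L$ at energy $E=0$, mainly for $L\le12$. They proposed the laws
\begin{equation}
\overline{\ln V_L}\simeq
\begin{cases}
-L/(2\xi_{loc}),\qquad \xi_{loc}\propto(W-W_c)^{-0.45}, & W>W_c,\\
-({\rm cst})\,L^{0.76}, & W=W_c,\\
-({\rm cst})\,(W_c-W)^{-1.4}, & W<W_c,
\end{cases}
\label{mglaws}
\end{equation}
with $W_c\simeq5.6$. The overline denotes the disorder average.

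Propagators in configuration space have since become a standard numerical tool \cite{prs,sutradhar,bht}; the review \cite{roylogan} includes an account of Ref.~\cite{mg}. The interpretation of small chains has meanwhile become controversial, because of Harris-type bounds on exponents \cite{clo}, avalanches \cite{avalanche}, and the drift of the apparent transition with size \cite{suntajs,morningstar}. These arguments question the values of $W_c$ and of the exponents, or the survival of the localized phase. They do not question the finiteness of $V_L$ at weak disorder.

Rigorous results are scarcer. Localization of the whole spectrum is known at very strong disorder under an unproved assumption of limited level attraction \cite{imbrie,dhh,borgnia}, and without it for chains with a heavy-tailed distribution of weak links \cite{borgnia}. Unconditional theorems also give the absence of normal conduction at strong disorder \cite{dghp}, and localization near the bottom of the spectrum \cite{ek}. Exponential decay of energy-averaged Green functions has been proved at strong disorder for a constrained chain whose configuration graph is a tree \cite{jobst}. We know of no earlier rigorous estimate of $V_L$.

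Here we prove that exponential decay extends to all disorder strengths:
\begin{equation}
\limsup_{L\to\infty}\frac{\overline{\ln V_L}}{L}\le-\gamma(W)<0\qquad\text{for every }W>0,
\label{mainintro}
\end{equation}
with an explicit rate $\gamma(W)$, which exceeds $1/20$ for $W\le6$. This excludes the last two lines of Eq.~\ref{mglaws} and the divergence in the first. The mechanism is unrelated to localization. The alternating configurations have energy close to $-L/2$, so that $E=0$ lies in the large-deviation tail of their energy distribution. In particular, we do not decide whether the chain has a localized phase.

Exponential tails for the energy distribution of a product state are known \cite{anshu,kuwahara,wild,depalma}. They do not by themselves bound $V_L$. The levels next to $E=0$ have exponentially small denominators, and the distant levels, which carry almost all the weight, must be shown to cancel. We handle the two difficulties separately by splitting the resolvent in imaginary time.

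Section~\ref{secmodel} defines the problem and states a bound valid at all energies, which is proved in Section~\ref{secproof}. Section~\ref{secresults} derives Eq.~\ref{mainintro} and a complementary lower bound. Section~\ref{secdiscussion} compares these results with the Cayley tree and with the numerical data. Section~\ref{secgeneral} treats other lattices and configurations, and Section~\ref{secconclusion} concludes.

\section{Renormalized hopping in configuration space}
\label{secmodel}

\subsection{Reminder on the decimation procedure}

The renormalization of Refs.~\cite{aoki,mg} eliminates configurations one at a time from the Schr\"odinger equation at energy $E$. This is Gaussian elimination, so the outcome is a Schur complement. Let $P$ project on the two surviving configurations $A$ and $B$, and let $Q=1-P$. Then
\begin{equation}
H^{eff}=PHP+PHQ\,(E-QHQ)^{-1}QHP,\qquad V_L(E)=|\langle B|H^{eff}|A\rangle| ,
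\label{heff}
\end{equation}
where the inverse is taken on the range of $Q$. The Green function $G=(E-H)^{-1}$ satisfies $PGP=(E-H^{eff})^{-1}$. Inverting this $2\times2$ matrix gives
\begin{equation}
V_L=|\det(E-H^{eff})|\;|G_{AB}|,\qquad G_{AB}=\langle B|G|A\rangle .
\label{vg}
\end{equation}

\subsection{The interacting fermions model of Ref.~\cite{oh}}

Take a ring of even length $L\ge6$ with $L/2$ spinless fermions, and
\begin{equation}
H=\sum_iw_in_i+U+T,\qquad
U=2\sum_i\left(n_i-\tfrac12\right)\left(n_{i+1}-\tfrac12\right),\qquad
T=\sum_i\left(c_i^\dagger c_{i+1}+c_i^\dagger c_{i+2}+{\rm h.c.}\right).
\end{equation}
The $w_i$ are independent centered Gaussians of variance $W^2$. In $A$ the even sites are occupied, and in $B$ the odd sites. These are the choices of Ref.~\cite{mg}. In the configuration basis $H$ is real, and the nonzero elements of $T$ are $\pm1$.

Every bond of $A$ or $B$ contributes $-1/2$ to $U$. The diagonal energies are therefore
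\begin{equation}
E_A=-\frac L2+\sum_{i\ {\rm even}}w_i,\qquad E_B=-\frac L2+\sum_{i\ {\rm odd}}w_i .
\end{equation}
We measure their mismatch with $E$ by
\begin{equation}
\epsilon=E+\frac L2,\qquad u_A=\frac{E-E_A}{L},\qquad u_B=\frac{E-E_B}{L}.
\end{equation}
Both $u_A$ and $u_B$ are Gaussian, with mean $\epsilon/L$ and variance $W^2/(2L)$.

\subsection{Statement of the bound}

For real $\beta$ and $u$, define
\begin{equation}
\phi(\beta)=\frac{e^{k|\beta|}-1-k|\beta|}{k^2}\quad\text{with}\quad k=7+W^2|\beta|,
\label{defphi}
\end{equation}
\begin{equation}
I(u)=\max_\beta\,[\beta u-\phi(\beta)],\qquad \tilde I(u)=I\big(\min(|u|,\tfrac12)\big).
\end{equation}
The function $\phi$ is a power series in $|\beta|$ with nonnegative coefficients, starting with $\beta^2/2$. Hence $\phi''\ge1$ and $\phi''(0)=1$. Its Legendre transform $I$ is even, increases strictly with $|u|$, and satisfies
\begin{equation}
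I''\le1,\qquad 0\le I(u)\le\frac{u^2}2,\qquad\lim_{u\to0}\frac{I(u)}{u^2}=\frac12 .
\label{propI}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it There is an absolute constant $c_0$ such that, for every even $L\ge6$, every $W>0$ and every real $E$,}
\begin{equation}
\overline{\ln V_L(E)}\le-L\,\overline{\tilde I(u_A)}+\ln\frac{\epsilon^2+L}{\sqrt L}+c_0\,(1+|\ln W|).
\label{main}
\end{equation}

The energy is real and fixed, and it may lie in the bulk of the spectrum. There is no broadening and no average over $E$.

\section{Proof of the bound}
\label{secproof}

\subsection{Average over the mean potential}

We separate the mean of the potential from its fluctuations, as is done for multi-particle Wegner estimates \cite{chulaevsky}. Write
\begin{equation}
s=\frac12\sum_iw_i,\qquad w_i=w_i'+\frac{2s}{L}.
\end{equation}
The Gaussian variable $s$ has standard deviation $\sigma=W\sqrt L/2$ and is independent of $w'$. At half filling $H=H'+s$, where $H'$ depends only on $w'$. It follows that $H-E_A$ and $H-E_B$ do not depend on $s$, and that all the inverses above exist almost surely.

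The first lemma is the usual weak-$L^1$ estimate of the fractional moment method \cite{am,aw}.

\medskip\noindent{\bf Lemma 1.} {\it Let the real symmetric matrix $X$ and the real vectors $\chi,\chi'$ depend only on $w'$. Then the average over $s$ of $|\langle\chi|(E-s-X)^{-1}|\chi'\rangle|^{1/2}$ is at most $3\,(\|\chi\|\,\|\chi'\|/\sigma)^{1/2}$.}

\medskip\noindent{\it Proof.} The matrix element equals $h(E-s)$, where $h(x)=\sum_np_n/(x-\lambda_n)$ has real weights with $\sum_n|p_n|\le m=\|\chi\|\,\|\chi'\|$. If all weights have the same sign, Boole's identity \cite{aw} states that the set $\{|h|>t\}$ has Lebesgue measure $2\sum_n|p_n|/t$. In general, apply it with threshold $t/2$ to the positive and negative weights separately. The measure is then at most $4m/t$.

The probability that $|h(E-s)|>t$ is thus at most $a/t$, with $a=4m/(\sqrt{2\pi}\sigma)$. The required average is at most $\int_0^\infty\min(1,a/r^2)\,dr=2\sqrt a\le3\sqrt{m/\sigma}$. \hfill$\square$

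\medskip\noindent{\bf Lemma 2.} {\it Let $M$ be the largest modulus of an entry of $E-H^{eff}$. Then $V_L\le2M^2|G_{AB}|$, and}
\begin{equation}
\overline{M^{1/2}}\le15\,\max(W,1/W)^{1/2}\,(\epsilon^2+L)^{1/4}.
\label{boundM}
\end{equation}

\noindent{\it Proof.} The first claim follows from Eq.~\ref{vg}. Exactly $L$ moves are possible from $A$ or from $B$, so $\|QH|A\rangle\|^2=\|QH|B\rangle\|^2=L$. Apply Lemma 1 with $X=QH'Q$ to the three distinct entries of the second term of Eq.~\ref{heff}. Adding the contributions of $E-E_A$ and $E-E_B$ gives
\[
\overline{M^{1/2}}\le2\,(\epsilon^2+W^2L/2)^{1/4}+9\,(4L/W^2)^{1/4},
\]
which implies Eq.~\ref{boundM}. \hfill$\square$

\subsection{Propagation in imaginary time}

The first inequality below is a moment-generating bound of the type found in Refs.~\cite{wild,depalma}. Our version allows unbounded disorder and keeps the exact energy variance $L$. The same argument bounds the amplitude from $A$ to $B$.

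\medskip\noindent{\bf Lemma 3.} {\it For real $\tau$,}
\begin{align}
\overline{\langle A|e^{\tau(H-E_A)}|A\rangle}&\le e^{L\phi(\tau)},\label{diag}\\
\overline{|\langle B|e^{\tau(H-E_A)}|A\rangle|}&\le2^{-L/4}\,e^{L\phi(\tau)}\qquad\text{if }|\phi'(\tau)|\le\tfrac12 .\label{offdiag}
\end{align}
{\it The same bounds hold with $A$ and $B$ exchanged.}

\medskip\noindent{\it Proof.} The last statement follows by translation. We prove the bounds in four steps.

\medskip
(i) {\it Defects.} In a configuration ${\cal C}$, call site $i$ a defect, and set $d_i=1$, if its occupation differs from that in $A$. Otherwise set $d_i=0$. Let
\[
D=\sum_id_i,\qquad b=\sum_id_id_{i+1}.
\]
Then $D=b=0$ for $A$, and $D=b=L$ for $B$. Any other configuration consists of $D-b$ maximal clusters of defects, separated by gaps.

A nearest-neighbor hop creates or annihilates two adjacent defects. A second-neighbor hop moves a defect by two sites, onto a site without a defect. Each bond with $d_i\ne d_{i+1}$ raises $U$ by one, so $U({\cal C})-U(A)=2(D-b)$. The random energy relative to $A$ is $\sum_i(-1)^{i+1}w_id_i$.

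\medskip
(ii) {\it Disorder average.} Expand $e^{\tau(H-E_A)}$ in powers of $T$, as a sum over paths of duration $|\tau|$. Each path has a sign, multiplied by the exponential of $\pm$ the time integral of the diagonal energy. We drop the signs. The interaction factor is at most $\exp\int2(D-b)\,dt$, for either sign of $\tau$.

Let $\theta_i\le|\tau|$ be the time that site $i$ spends as a defect. The Gaussian average of the random factor is
\[
\exp\Big(\frac{W^2}2\sum_i\theta_i^2\Big)\le\exp\Big(\frac{W^2|\tau|}2\int D\,dt\Big).
\]
Resumming the paths gives
\begin{equation}
\overline{|\langle{\cal C}|e^{\tau(H-E_A)}|A\rangle|}\le\langle{\cal C}|e^{|\tau|K}|A\rangle,\qquad K=T_++2(D-b)+\frac{W^2|\tau|}2D,
\label{defK}
\end{equation}
where $T_+$ is the matrix of absolute values of the elements of $T$. All elements of $K$ are nonnegative.

\medskip
(iii) {\it A trial function.} Set $q=\sqrt2$ and $f_y({\cal C})=y^{D/2}q^{\,b-D/2}$ for $y>0$. We claim that, at every configuration,
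\begin{equation}
\frac{Kf_y}{f_y}\le Ly+\frac D2\Big(\frac1y+k\Big),\qquad k=7+W^2|\tau| .
\label{super}
\end{equation}
A creation on the bond $(i,i+1)$ multiplies $f_y$ by $y\,q^{d_{i-1}+d_{i+2}}$, and an annihilation multiplies it by the inverse of this factor. A jump from $i$ to $i\pm2$ multiplies it by $q^{d_{i\pm3}-d_{i\mp1}}$. Thus $T_+f_y/f_y$ equals $Ly$ at $A$ and $L/(2y)$ at $B$, and Eq.~\ref{super} holds there.

For the other configurations we add the contributions of gaps and clusters. Creations in a gap of length $m$ contribute $0$ if $m=1$, $2y$ if $m=2$, and $(2q+m-3)y$ if $m\ge3$. This is at most $my$ in each case, so all the gaps together contribute at most $(L-D)y$.

In a cluster, only the last two defects can jump to the right. The factor of such a jump is at most $q$ if the defect is also the first of its cluster, and at most $1$ otherwise. Jumps to the left are symmetric. A cluster of length $m$ therefore contributes at most the following amounts:
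\[
\begin{array}{c|c|c|c}
 &\ \text{annihilations}\ &\ \text{jumps}\ &\ \text{interaction}\\ \hline
m=1\ &0&2q&2\\
m=2\ &1/y&2+2q&2\\
m\ge3\ &(2q+m-3)/(2y)&4&2
\end{array}
\]
After subtracting $my$, the sum of each row is at most $m\,[1/(2y)+2+q]$. For $m=1$ this is the inequality $y+1/(2y)\ge\sqrt2$. For $m=2$ it is immediate, and for $m\ge3$ it follows from $2q<3$. Summing over the clusters, using $2+q<7/2$, and adding the last term of $K$ proves Eq.~\ref{super}.

\medskip
(iv) {\it Comparison.} Keep $k$ fixed, let $y(t)$ solve $\dot y=1+ky$ with $y(0)=\eta>0$, and put
\[
F_t=\exp\Big(L\int_0^ty(t')\,dt'\Big)f_{y(t)} .
\]
Eq.~\ref{super} says that $\dot F_t\ge KF_t$ componentwise. Hence $e^{(|\tau|-t)K}F_t$ is nondecreasing on $0\le t\le|\tau|$. Since $F_0\ge|A\rangle$, we obtain $e^{|\tau|K}|A\rangle\le F_{|\tau|}$. Letting $\eta\to0$ gives
\[
\langle{\cal C}|e^{|\tau|K}|A\rangle\le e^{L\phi(\tau)}f_y({\cal C}),\qquad y=\frac{e^{k|\tau|}-1}{k}.
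\]
Here $y\le|\phi'(\tau)|$, because the dependence of $k$ on $|\beta|$ in Eq.~\ref{defphi} only adds positive terms to the derivative. Finally $f_y(A)=1$, and $f_y(B)=(\sqrt2\,y)^{L/2}\le2^{-L/4}$ when $y\le1/2$. \hfill$\square$

\subsection{The Green function at real energy}

For real $\beta$ and $x\ne0$, one has $1/x=\int_0^\beta e^{-\tau x}d\tau+e^{-\beta x}/x$. Apply this to $E-H$, with $\beta=(\beta_A+\beta_B)/2$ and any real $\beta_A,\beta_B$. The result is $G_{AB}=G^{(1)}+G^{(2)}$, where
\begin{equation}
G^{(1)}=\int_0^\beta d\tau\,\langle B|e^{\tau(H-E)}|A\rangle,\qquad
G^{(2)}=e^{-L(\beta_Au_A+\beta_Bu_B)/2}\,\langle\chi_B|G|\chi_A\rangle ,
\label{split}
\end{equation}
with $\chi_A=e^{\beta_A(H-E_A)/2}|A\rangle$ and $\chi_B=e^{\beta_B(H-E_B)/2}|B\rangle$. All the small denominators are in $G^{(2)}$.

The best values of $\beta_A,\beta_B$ depend on the sample, whereas Lemmas 1 and 3 require fixed values. We therefore divide the samples into cells. Let $v_A$ be the point of $[-1/2,1/2]$ nearest to $u_A$. Let $\hat v_A$ be $v_A$ rounded towards zero to a multiple of $L^{-1/2}$, and define $v_B,\hat v_B$ likewise. A cell $\Omega$ is the event that $(\hat v_A,\hat v_B)$ takes a given value. There are at most $(\sqrt L+1)^2\le2L$ cells.

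To each cell we attach the numbers $\beta_A,\beta_B$ defined by $\phi'(\beta_A)=\hat v_A$ and $\phi'(\beta_B)=\hat v_B$. Their moduli are at most $1/2$. The variables carrying an index $\Omega$ below use these fixed numbers, but are defined and averaged over all samples. We also set
\begin{equation}
\Lambda=\frac L2\big[\tilde I(u_A)+\tilde I(u_B)\big]\le\frac L8,\qquad Y=\sqrt L\,e^{\Lambda}\,|G_{AB}| .
\end{equation}

\medskip
(i) {\it The first term.} By symmetry, suppose that $|\beta_A|\ge|\beta_B|$. The variable $\tau$ in Eq.~\ref{split} then lies between $0$ and $\beta_A$. On $\Omega$ we have $\tau u_A\ge\tau\phi'(\beta_A)\ge\phi(\tau)$, and so
\[
|G^{(1)}|\le J_\Omega\equiv\left|\int_0^\beta d\tau\,e^{-L\phi(\tau)}\,\big|\langle B|e^{\tau(H-E_A)}|A\rangle\big|\right| .
\]
Eq.~\ref{offdiag} gives $\overline{J_\Omega}\le\frac12\,2^{-L/4}$.

\medskip
(ii) {\it The second term.} On $\Omega$, the relations $I'(\hat v_A)=\beta_A$ and $I''\le1$ give
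\[
\beta_Au_A-\phi(\beta_A)\ge\beta_Av_A-\phi(\beta_A)=I(\hat v_A)+I'(\hat v_A)(v_A-\hat v_A)\ge\tilde I(u_A)-\frac1{2L},
\]
and similarly for $B$. Hence, on $\Omega$,
\[
\sqrt L\,e^\Lambda\,|G^{(2)}|\le e^{1/2}R_\Omega,\qquad
R_\Omega\equiv\sqrt L\,e^{-L[\phi(\beta_A)+\phi(\beta_B)]/2}\,|\langle\chi_B|G|\chi_A\rangle| .
\]
The vectors $\chi_A,\chi_B$ do not depend on $s$. By Eq.~\ref{diag}, $\overline{\|\chi_A\|^2}\le e^{L\phi(\beta_A)}$, and likewise for $B$. Lemma 1 with $X=H'$, followed by the Cauchy-Schwarz inequality, gives $\overline{R_\Omega^{1/2}}\le3\,(2/W)^{1/2}$.

\medskip
(iii) {\it Sum over the cells.} On $\Omega$ we have $Y\le Y_\Omega\equiv\sqrt L\,e^{L/8}J_\Omega+e^{1/2}R_\Omega$. Since $\sqrt L\,e^{L/8}\,2^{-L/4}\le2$ for all $L$,
\begin{equation}
\overline{Y_\Omega^{1/2}}\le a_W\equiv1+\frac6{\sqrt W}.
\label{boundY}
\end{equation}
Let $p_\Omega$ be the probability of the cell. By Jensen's inequality, the conditional mean of $\ln Y$ on $\Omega$ is at most $2\ln(a_W/p_\Omega)$. Therefore
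\[
\overline{\ln Y}\le2\ln a_W+2S,\qquad S=-\sum_\Omega p_\Omega\ln p_\Omega .
\]
An integer-valued variable of variance $v$ has entropy at most $\frac12\ln[2\pi e(v+1/12)]$ \cite{cover}. The integers $\sqrt L\,\hat v_A$ and $\sqrt L\,\hat v_B$ have standard deviation at most $1+W$. Thus $S\le2\ln(1+W)+3$.

By Lemma 2,
\begin{equation}
\ln V_L\le-\Lambda-\tfrac12\ln L+\ln Y+\ln(2M^2).
\label{sample}
\end{equation}
Eq.~\ref{boundM} and Jensen's inequality bound the mean of the last term by $\ln(\epsilon^2+L)+2|\ln W|+\ln(2\cdot15^4)$. Since $\overline\Lambda=L\,\overline{\tilde I(u_A)}$, averaging Eq.~\ref{sample} proves Theorem 1. \hfill$\square$

\section{Results for the interacting fermions model of Ref.~\cite{oh}}
\label{secresults}

\subsection{Analysis of the band center}

We normalize the localization length by the distance $L/2$ between $A$ and $B$, as in Ref.~\cite{mg}. To avoid assuming that a limit exists, we define
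\begin{equation}
\frac1{\xi_{loc}(W)}=-\limsup_{L\to\infty}\frac{\overline{\ln V_L(0)}}{L/2}.
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it Let $W>0$ and $\gamma(W)=I(1/2)$. Then}
\begin{equation}
\limsup_{L\to\infty}\frac{\overline{\ln V_L(0)}}L\le-\gamma(W),\qquad
\limsup_{L\to\infty}\frac{\ln V_L(0)}L\le-\gamma(W)\quad\text{almost surely}.
\label{center}
\end{equation}
{\it Moreover,}
\begin{equation}
\xi_{loc}(W)<10\quad\text{for }0<W\le6,\qquad\xi_{loc}(W)\le\tfrac75\,(7+W)\quad\text{for all }W>0.
\label{xi}
\end{equation}
{\it At any other energy $E=\omega L$ with fixed $\omega\ne-1/2$, Eq.~\ref{center} holds with the positive rate $\tilde I(\omega+1/2)$.}

\medskip\noindent{\it Proof.} Take $E=\omega L$, including the case $\omega=0$. Gaussian tail bounds and the Borel-Cantelli lemma show that $u_A$ and $u_B$ tend almost surely to $\omega+1/2$, however the samples of different sizes are coupled. Since $\tilde I$ is bounded and continuous, the averaged statement follows from Theorem 1.

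By Eq.~\ref{boundY} and a union bound over the cells, $Y>L^6$ has probability at most $2a_W/L^2$. By Eq.~\ref{boundM}, $M>L^5$ has probability $O(L^{-2})$. Both are summable, so Eq.~\ref{sample} gives the almost sure statement.

It remains to estimate $\xi_{loc}\le1/(2\gamma)$. For $W\le6$, choose $\beta=1/6$. Then $k\le13$, and $\phi$ increases with $k$. Using $e^{13/6}<8.73$,
\[
\gamma\ge\frac1{12}-\frac{e^{13/6}-19/6}{169}>\frac1{12}-\frac1{30}=\frac1{20}.
\]
For general $W$, choose $\beta=1/(7+W)$. Then $k\beta\le1$, so $\phi(\beta)\le(e-2)\beta^2\le\beta/7$, and $\gamma\ge5\beta/14$. \hfill$\square$

\medskip
The range $0<W\le6$ contains the disordered part of the delocalized phase proposed in Ref.~\cite{mg}, and the whole window $5.2\le W_c\le5.9$ given there. Throughout this range, $V_L(0)\le e^{-L/20}$ for all large $L$, with probability one. The asymptotic hopping $V_\infty$ is therefore zero.

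The decay does not even require spatial disorder. Set $W=0$ and draw $E$ from a standard Gaussian law. Lemma 1 then applies to the average over $E$, with $\sigma=1$, and Lemma 3 is unchanged. Only powers of $L$ change in the rest of the proof. Thus Eq.~\ref{center} also holds for the translation-invariant chain at such an energy, with $\gamma(0)>1/20$.

\subsection{Analysis of the energy of the alternating configurations}

Theorem 2 leaves a single energy density, $\omega=-1/2$, at which the presence or absence of exponential decay could distinguish two phases. There the mismatch is of order $W\sqrt L$, and it still suppresses the hopping.

\medskip\noindent{\bf Corollary.} {\it For every $W>0$,}
\begin{equation}
\limsup_{L\to\infty}\Big[\,\overline{\ln V_L(-L/2)}-\tfrac12\ln L\Big]\le-\frac{W^2}4+c_0\,(1+|\ln W|).
\label{onshell}
\end{equation}

\noindent{\it Proof.} Here $\epsilon=0$, and $u_A$ has the law of $WZ/\sqrt{2L}$ with $Z$ a standard Gaussian. By Eq.~\ref{propI} and dominated convergence, $L\,\overline{\tilde I(u_A)}\to W^2/4$. Now apply Theorem 1. \hfill$\square$

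\subsection{A lower bound on average over the energy}

The next result shows that the order $L$ in Theorem 1 cannot be improved over the whole range of energies. The argument is of the type used for the Thouless formula \cite{thouless}.

\medskip\noindent{\bf Proposition.} {\it Let $N=L/2$ be odd, and let $R=(W+3)L$. For every sample with $\sum_i|w_i|\le WL$, an event whose probability tends to one,}
\begin{equation}
\int_{-R}^R\frac{dE}{\pi\sqrt{R^2-E^2}}\,\ln V_L(E)\ge-\frac L2\,\big[1+\ln(W+3)\big].
\label{lower}
\end{equation}

\noindent{\it Proof.} Expand Eq.~\ref{heff} in powers of $1/E$. A shortest path from $A$ to $B$ creates $N$ disjoint pairs of defects, in any of $N!$ orders. Either all fermions move one step to the left, or all move one step to the right. The relative sign of these two cases is $(-1)^{N-1}=1$. Hence $\langle B|H^{eff}|A\rangle\sim\pm2\,N!\,E^{-(N-1)}$ as $E\to\infty$.

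This matrix element is a ratio $p(E)/\det(E-QHQ)$. The polynomial $p$ has leading coefficient $\pm2\,N!$, and its degree is lower than that of the denominator by $N-1$. The zeros of the denominator lie in $[-R,R]$, because $\|H\|\le\sum_i|w_i|+5L/2\le R$.

The mean of $\ln|E-\lambda|$ under the arcsine law of Eq.~\ref{lower} equals $\ln(R/2)$ for $\lambda\in[-R,R]$, and is larger for every other complex $\lambda$. The integral is therefore at least $\ln(2\,N!)-(N-1)\ln(R/2)$. The claim follows from $N!\ge(N/e)^N$ and $R/2=(W+3)N$. \hfill$\square$

\medskip
We have not proved a lower bound of this order at the single energy $E=0$.

\section{Discussion : the Cayley tree and finite sizes}
\label{secdiscussion}

This section is interpretive, and nothing in it is used in the proofs.

\subsection{Difference with Anderson localization on the Cayley tree}

The laws of Eq.~\ref{mglaws} were modeled on the Anderson transition on the Cayley tree. There the local density of states of a site has a position and a width that do not grow with the system. For a many-body configuration, the width grows as $\sqrt L$ \cite{hmh,loganwelsh}, while the position can move as $L$. An energy in the middle of the spectrum can then carry an exponentially small weight of that configuration, even when the eigenstates are thermal.

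\subsection{Origin of the plateau at small sizes}

If the eigenstates are chaotic, one expects $|G_{AB}|$ to be of order $\sqrt{\rho_A\rho_B}$, where $\rho_A,\rho_B$ are the smoothed local densities of states at energy $E$. Approximate them by Gaussians of variance $L$ centered at $E_A$ and $E_B$. At $E=0$ the determinant in Eq.~\ref{vg} is about $(L/2)^2$, so the typical hopping varies with size as
\begin{equation}
V_L^{typ}\propto L^{3/2}\,e^{-L/8}.
\end{equation}
The power of $L$ is the one in Eq.~\ref{main}. This function has its maximum at $L=12$, and equals $8.3$, $9.1$ and $9.3$ at $L=8$, $10$ and $12$. These are the three sizes whose histograms were found to coincide at $W=2$ in Ref.~\cite{mg}. The data are thus consistent with a broad maximum followed by exponential decay.

At $E=-L/2$, the same estimate gives $\sqrt L\,e^{-W^2/4}$ up to powers of $W$. This matches Eq.~\ref{onshell}, and suggests that the coefficient $1/4$ there is optimal for a thermalizing chain.

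\section{Other lattices and other configurations}
\label{secgeneral}

The geometry of the ring served only to obtain good constants. Consider any set of $L$ sites, with a fixed number $N$ of fermions or hard-core bosons, and
\begin{equation}
H=\sum_iw_in_i+U+\sum_{i\ne j}t_{ij}\,c_i^\dagger c_j .
\end{equation}
The $w_i$ are as before. The $t_{ij}$ are real, symmetric and nonrandom, with $\sum_j|t_{ij}|\le z$. The interaction $U$ is diagonal and nonrandom, and it changes by at most $gD$ when $D$ occupations change. This class includes the XXZ model with Gaussian random fields in any dimension.

Let $A$ and $B$ be fixed configurations that differ on at least $\delta L>2$ sites. Define $u_A,u_B$ from their diagonal energies as before. Let $I$ now be the Legendre transform of
\begin{equation}
\phi(\beta)=\frac{z^2}2\,\frac{e^{k|\beta|}-1-k|\beta|}{k^2},\qquad k=2(z+g)+W^2|\beta| ,
\label{genphi}
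\end{equation}
and put $\tilde I(u)=I(\min(|u|,u_*))$ with $u_*=z\sqrt\delta/4$.

\medskip\noindent{\bf Theorem 3.} {\it There is a constant $c_1$, depending only on $z$ and $\delta$, such that for all $W>0$ and all real $E$,}
\begin{equation}
\overline{\ln V_L(E)}\le-\frac L2\Big[\,\overline{\tilde I(u_A)}+\overline{\tilde I(u_B)}\,\Big]
+c_1\ln\Big(L+W+\frac1W+|E-U(A)|+|E-U(B)|\Big).
\end{equation}
{\it In particular, at fixed $z,g,\delta$, if $(E-U(A))/L$ has a finite nonzero limit, the typical hopping decays exponentially with the number of sites at every $W>0$.}

\medskip\noindent{\it Proof.} We give the changes to Section~\ref{secproof}. The energy shift is now $s=(N/L)\sum_iw_i$. Since $2N\ge\delta L$, its standard deviation is at least $\delta W\sqrt L/2$. Also $\|QH|A\rangle\|^2\le z^2L$, and likewise for $B$. Lemma 1 is unchanged, and the proof of Lemma 2 bounds $\overline{\ln(2M^2)}$ by a multiple of the logarithm in the statement.

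In Eq.~\ref{defK}, take $K=T_++(g+W^2|\tau|/2)D$, and use the trial function $f_y=y^{D/2}$. Hops that create two defects have total amplitude at most $zL/2$. Those that annihilate two have total amplitude at most $zD/2$, and those that move one at most $zD$. Therefore
\[
\frac{Kf_y}{f_y}\le\frac{zLy}2+\frac D2\Big(\frac zy+k\Big).
\]
Repeat the comparison argument with $\dot y=z+ky$ and $F_t=\exp\big(\frac{zL}2\int_0^ty\big)f_{y(t)}$. It gives Eq.~\ref{diag} with the function of Eq.~\ref{genphi}. If $|\phi'(\tau)|\le u_*$, then $y\le2|\phi'(\tau)|/z\le1/2$. So Eq.~\ref{offdiag} holds in this range with the factor $2^{-\delta L/2}$.

Build the cells on $[-u_*,u_*]$. Now $I''\le2/z^2$, so the rounding costs a constant factor, and $\Lambda\le\delta L/16$. The quantity $\sqrt L\,e^{\delta L/16}\,2^{-\delta L/2}$ is bounded in $L$. Hence Eq.~\ref{boundY} holds up to a constant depending on $z$ and $\delta$. There are $O(L)$ cells, so $S=O(\ln L)$. Averaging Eq.~\ref{sample} completes the proof. \hfill$\square$

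\section{Conclusion}
\label{secconclusion}

For the Oganesyan-Huse chain, the renormalized hopping between the alternating configurations at the band center decays at least exponentially at every disorder strength. The associated length $\xi_{loc}$ is below $10$ for all $W\le6$. This observable therefore has no phase with a finite limit $V_\infty$, no essential singularity and no diverging length. The exponents of Eq.~\ref{mglaws} can only describe a crossover at small sizes. The same decay occurs in any dimension whenever the energy differs extensively from that of one of two distant configurations.

Whether the chain has a many-body localization transition remains open. Such a transition could appear as a singularity of $\xi_{loc}(W)$ at a finite value. A criterion based on the onset of exponential decay, on the other hand, must use two configurations of equal energy density and be evaluated at that density. For the alternating configurations this means $E/L\to-1/2$.

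\end{document}
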